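\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\init}{\mathsf{i}}
\newcommand{\term}{\mathsf{t}}

\title{Braided Thompson Groups and Asymptotic Mapping Class Groups of Surfaces have Solvable Conjugacy Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

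This paper solves the conjugacy problem for the braided Thompson groups and for the asymptotically rigid mapping class groups of surfaces built along an edge shift.
These groups are extensions of Thompson-like groups by direct limits of braid groups or mapping class groups, and many of them are of type $F_\infty$ \cite{BFMWZ,GLU,ABFPW}.

\begin{theorem}\label{thm:main}
In each of the following groups one can decide whether two elements are conjugate, and find a conjugator if they are.
\begin{enumerate}
\item[(i)] The asymptotically rigid mapping class group of any surface modelled on an edge shift (Definition~\ref{def:group}), uniformly in the data defining the surface.
This includes the universal mapping class groups of genus zero, finite genus and infinite genus \cite{FK04,AF,FK09}, all the two-dimensional groups of \cite{ABFPW}, the oriented ribbon Higman--Thompson groups \cite{SWribbon} and the surface Houghton groups \cite{ABKL}.
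\item[(ii)] The braided Higman--Thompson groups $bF_{n,r}$, $bT_{n,r}$ and $bV_{n,r}$.
This includes the group $bV=bV_{2,1}$ of Brin and Dehornoy \cite{Brin07,Dehornoy} and the group $bF=bF_{2,1}$ of \cite{BBCS}.
\item[(iii)] The planar groups $\mathrm{br}T_{n,r}$ of \cite{GLU}, which include the braided Ptolemy--Thompson groups $T^\sharp$ and $T^*$ of \cite{FK08}, and the braided Houghton groups $\mathrm{br}H_r$.
\end{enumerate}
\end{theorem}

Together with \cite{ABFPW}, part (i) gives a group of type $F_\infty$ with solvable conjugacy problem that contains the mapping class group of every compact orientable surface with non-empty boundary.

Conjugacy is well understood for the two ingredients of these groups taken separately.
It is solvable in Thompson's groups \cite{Higman,GubaSapir,BM14} and, by work of Tarocchi, in topological full groups of edge shifts \cite{Tar25} and in symmetric diagram groups \cite{Tar26}.
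(It is unsolvable in the Brin--Thompson group $2V$, see \cite{Salo}.)
For mapping class groups of finite type it was solved by Hemion \cite{Hemion}.
These results do not combine formally, since a conjugator may braid an arbitrarily large subsurface.
The closest earlier work is a solution for $bV$ by means of $3$-manifolds announced by Bux and Santos Rego \cite{BuxSantosRego}, which to our knowledge has not appeared in full.
The case of $bF$ is part of a question in \cite{AOS}.
We know of no earlier solution for the other families.

We stay in dimension two.
We show that every element has a finite and computable canonical reduction system, whose pieces are periodic, pseudo-Anosov, or of a third kind that we call \textit{escaping}.
Between escaping pieces there are only finitely many conjugators up to powers of the element, and we compute them by timing when the basins of the attracting and repelling ends first meet.
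Periodic pieces may have infinite type and very large centralizers.
We compare them with a version of the \textit{loops semigroup} of \cite{Tar25} that also records genus and punctures.

Several other ideas have known ancestors.
Our description of the dynamics on the ends is a form of Brin's revealing pairs \cite{Brin04}.
The escaping region is modelled on the escaping sets of Handel--Miller theory \cite{CCF}.
Comparing periodic pieces and twists separately goes back to Nielsen and to Matsumoto and Montesinos \cite{MatMon}.
We make no claim about complexity, and we do not treat the variants with half twists or the groups of \cite{ABFPW} in higher dimension.

\subsection{Basic definitions, notations and conventions}

Maps act on the left, and $h$ \textbf{conjugates} $f$ to $g$ if $hfh^{-1}=g$.
Surfaces are oriented and, except for one reflection in Subsection~\ref{sub:planar}, homeomorphisms preserve orientation.
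A surface has \textbf{finite type} if it is a compact surface minus finitely many interior points, its \textbf{punctures}.
An edge $e$ of a graph goes from $\init(e)$ to $\term(e)$.
As in \cite{Tar25}, the vertices of a forest of paths are called \textit{nodes}.

\section{Asymptotically rigid homeomorphisms}

We define the groups of Theorem~\ref{thm:main}(i) and collect the facts about surfaces that we need.

\subsection{The surface of an edge shift}

Fix a finite graph $\Gamma$ with no vertex of out-degree $0$, and a non-empty finite multiset $Y$ of vertices.
A \textbf{node} is a finite path $p$ starting from an element of $Y$.
Its \textbf{color} is its terminal vertex, and $|p|$ is its length.
The nodes form a forest rooted at $Y$, whose boundary is the \textbf{edge shift}.

For each vertex $v$ choose a \textbf{block} $B_v$.
This is a connected surface of finite type whose boundary consists of an \textit{entrance} and of one \textit{exit} for each edge leaving $v$.
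Choose also a \textbf{core} $O$, which is a connected surface of finite type with one exit for each element of $Y$ and possibly further boundary components.
All entrances and exits are parametrized.

Let $\Sigma$ be the surface obtained from $O$ by attaching, for every node $p$, a copy of the block of its color along the exit that corresponds to $p$.
The entrance of this copy is the \textbf{suture} $s_p$.
The \textbf{cone} $\Sigma_p$ is the union of the blocks of $p$ and of its descendants.
If $p$ and $q$ have the same color, there is a \textbf{canonical homeomorphism} $\Phi_{p,q}\colon\Sigma_p\to\Sigma_q$.
By an \textbf{end} we always mean a point of the edge shift, that is, an end of $\Sigma$ other than a puncture.

\begin{assumption}
The blocks and the core have negative Euler characteristic.
\end{assumption}

For the core this is no restriction, because absorbing finitely many blocks into $O$ does not change the group below.

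\subsection{The group}

\begin{definition}\label{def:group}
A homeomorphism of $\Sigma$ is \textbf{asymptotically rigid} if it is the identity on $\partial\Sigma$ and is canonical on each of finitely many disjoint cones that cover all ends.
The isotopy classes of these homeomorphisms, relative to $\partial\Sigma$, form the \textbf{asymptotically rigid mapping class group} $\M$.
\end{definition}

We say that $f$ is \textbf{rigid} at $p$, and write $f(p)=q$, if a representative of $f$ restricts to $\Phi_{p,q}$.
In that case $f(px)=f(p)x$ for every descendant $px$ of $p$.

\begin{example}
Let $\Gamma$ have one vertex and $n$ loops, and let $|Y|=r$.
If $n\geq2$ and the block is a closed surface minus $n+1$ discs, we get the two-dimensional groups of \cite{ABFPW}.
These include the groups of \cite{FK04,AF,FK09,SWribbon}, as explained in \cite{ABFPW}.
If $n=1$, the block is a torus minus two discs and the core is a sphere minus $r$ discs, we get the surface Houghton groups.
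\end{example}

A \textbf{truncation} of $\Sigma$ is what remains after removing the interiors of finitely many disjoint cones that cover all ends.
An element of $\M$ is given to our algorithms as a \textbf{surface pair diagram}.
This is a piecewise linear homeomorphism between two truncations that fixes $\partial\Sigma$ and respects the colors and parametrizations of the boundary sutures.
Any two diagrams can be expanded to a common domain and then compared in a mapping class group of finite type.

\subsection{Regions}

Give the core and the blocks complete hyperbolic metrics of finite area with geodesic boundary, so that the parametrizations are by arc length.
A \textbf{curve} is a simple closed geodesic of $\Sigma$, possibly in $\partial\Sigma$.
A \textbf{multicurve} is a finite set of disjoint curves, and a \textbf{multitwist} is a product of powers of the Dehn twists about them.
A \textbf{region} is a union of components of the complement of a multicurve containing $\partial\Sigma$.
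We identify a cone with its interior when we treat it as a region.
By straightening, $\M$ acts on curves and regions, preserving inclusion and disjointness.

Finitely many regions lie in a smallest region, their \textbf{join}.
It is obtained from their union by filling in complementary discs and once-punctured discs and straightening the frontier.
By minimality, a curve or a region that misses some regions also misses their join.

\begin{lemma}\label{lem:stable}
Let $H_0\subseteq H_1\subseteq\cdots$ be regions.
Suppose that the ends are covered by finitely many disjoint cones, each of which lies in $H_0$ or misses every $H_n$.
Then the sequence is eventually constant.
\end{lemma}

\begin{proof}
The area of the part of $H_n$ outside these cones is bounded and is a multiple of $2\pi$, so it is eventually constant.
From then on, the sequence can grow only by absorbing some of finitely many frontier curves.
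\end{proof}

A \textbf{hole} of a connected region $Q$ is a side of a frontier curve that faces $Q$.
The two sides of a curve are \textbf{opposite}.
Truncations of $Q$ are defined as for $\Sigma$, using cones inside $Q$.
A \textbf{map} $Q\to Q'$ is an isotopy class of homeomorphisms of these open surfaces that send holes to holes and punctures to punctures, and that are canonical outside a truncation.
Thus a map does not see twists about frontier curves.

We will use the following \textbf{gluing principle}.
Let $C$ and $C'$ be multicurves containing $\partial\Sigma$.
Suppose we are given a bijection between the components of $\Sigma\setminus C$ and those of $\Sigma\setminus C'$, and maps between corresponding components.
If these maps send opposite holes to opposite holes and fix the holes along $\partial\Sigma$, then they are induced by an element of $\M$.
This element is unique up to multitwists about $C'$, which form a free abelian group with basis $C'$.
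The same holds for multicurves inside a region.
These are the usual statements for finite type \cite[Section 3.6]{FM}, applied in a large truncation.

\subsection{Tools from finite type}

The following facts are standard, and the algorithms are uniform in the surface.
A curve is \textbf{periodic} if some positive power of the mapping class under consideration fixes it.

\begin{description}
\item[(T1)]
Products, equality and the action on curves and arcs are computable, and curves can be put in minimal position.
Hence images, joins, inclusion and disjointness of regions are computable too.
Given a finite list of curves filling a punctured surface, and a list of curves in another one, we can compute the finitely many mapping classes that send the first list to the second (the Alexander method \cite[Section 2.3]{FM}).
\item[(T2)]
Every mapping class of a surface of finite type has a power which is a product of pseudo-Anosov classes on disjoint subsurfaces and of non-zero powers of twists about disjoint curves outside their interiors.
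A curve is periodic if and only if it misses the interiors of these subsurfaces and crosses none of these curves \cite{BLM,Ivanov}.
This normal form is computable \cite{BH}.
\item[(T3)]
If $\psi$ and $\psi'$ are pseudo-Anosov classes of punctured surfaces, the classes conjugating $\psi$ to $\psi'$ form finitely many cosets $k\langle\psi\rangle$, and representatives can be computed \cite{Hemion,Mosher,Agol}; see also \cite{RSY}.
\item[(T4)]
A finite group of mapping classes, possibly reversing orientation, is realized by isometries of some hyperbolic metric \cite{Kerckhoff}.
By Teichm\"uller's uniqueness theorem, the realization is unique up to conjugacy by a homeomorphism isotopic to the identity.
\end{description}

\section{Reduction systems for the elements of $\M$}

In this section we decompose an element $f\in\M$ in the manner of Nielsen and Thurston.

\subsection{Attracting and repelling ends}

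\begin{definition}
An end $a$ is \textbf{attracting} for $F\in\M$ if $a=pv^\infty$ for a node $p$ and a non-empty cycle $v$ such that $F$ is rigid at $p$ and $F(p)=pv$.
It is \textbf{repelling} if it is attracting for $F^{-1}$.
In either case we call $X_a=\Sigma_p$ a \textbf{base cone} of $a$.
For $n\in\Z$ we put
\[
X_a^n=F^{-n}(X_a)\ \text{ if $a$ is attracting},\qquad X_a^n=F^{n}(X_a)\ \text{ if $a$ is repelling}.
\]
A cone $\Sigma_p$ is \textbf{fixed} if $F$ is rigid at $p$ and $F(p)=p$.
\end{definition}

The regions $X_a^n$ increase with $n$, and for $n\leq0$ they are cones shrinking to $a$.
Another base cone gives a cofinal sequence.
No end is both attracting and repelling, since $F$ lengthens the long prefixes of the former and shortens those of the latter.

\begin{remark}\label{rmk:disjoint}
The region $X_a^n$ misses every fixed cone and every periodic curve.
It also misses $X_b^m$ whenever $b\neq a$ is an end of the same kind as $a$.
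In each case this becomes clear after applying a large positive or negative power of $F$.
\end{remark}

\begin{lemma}\label{lem:dynamics}
Given $f\in\M$, one can compute $N\geq1$ such that $F=f^N$ has the following properties.
It has finitely many attracting and repelling ends, which can be computed together with base cones.
One can also compute $n_0\geq0$ and finitely many disjoint cones covering all ends, each of which is fixed or lies in some $X_a^{n_0}$.
\end{lemma}

\begin{proof}
A diagram for $f$ defines a bijection $p\mapsto f(p)$ between two cofinite sets of nodes.
Let $L$ be such that it and its inverse are defined on all nodes of length at least $L$.
Only finitely many orbits of this partial bijection are finite without being cycles, since each of them ends at a node where $f$ is undefined.
So for some $\ell$, every node of length $\ell$ lies on a cycle, or has an infinite forward or backward orbit without repetitions.

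Let $p_n=f^n(p)$, $n\geq0$, be such a forward orbit.
Then $|p_n|\to\infty$, so there are infinitely many $n$ with $|p_m|\geq|p_n|\geq L$ for all $m\geq n$.
For these $n$, write $p_n=u_nx_n$ with $|u_n|=L$.
By induction on $j$, the node $f^j(u_n)$ is defined, satisfies $p_{n+j}=f^j(u_n)x_n$, and hence has length at least $L$.
Choose two such indices $n<n'$ with $u_n=u_{n'}=u$ and $|p_{n'}|>|p_n|$, and let $j=n'-n$.
Then $f^j(u)$ is a prefix of $p_{n'}$ longer than $u$.
Hence $f^j(u)=uv$ with $v$ non-empty, and $f^n(\Sigma_p)\subseteq\Sigma_u$.
Backward orbits are treated in the same way.

Let $N$ be a common multiple of the lengths of the cycles and of the numbers $j$ that arise from nodes of length $\ell$.
The nodes on cycles give fixed cones.
For $p$ as above, choose $t\geq0$ with $N$ dividing $n+t$.
Then $f^t(u)$ gives a base cone of an attracting end $a$ of $F$, and $\Sigma_p\subseteq X_a^{(n+t)/N}$.
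All of this is witnessed by finitely many applications of the partial bijection, so it can be found by search.

Finally, let $b$ be any attracting or repelling end of $F$.
It lies in no fixed cone, so it is an end of $X_a^{n_0}$ for one of the ends $a$ found above.
Since $F$ fixes $b$, it is an end of every $X_a^n$, and so $b=a$.
\end{proof}

The lemma remains true, with the same ends, when $N$ is replaced by a multiple.
It also remains true for other base cones, after increasing $n_0$.

\subsection{The escaping region}

\begin{lemma}\label{lem:W}
There is a smallest region $W$ containing all the regions $X_a^n$.
One can compute $n\geq n_0$ such that $W$ is the join $W_n$ of the $X_a^n$, where $a$ ranges over the attracting and repelling ends.
\end{lemma}

\begin{proof}
By Remark~\ref{rmk:disjoint}, each cone of Lemma~\ref{lem:dynamics} lies in $W_{n_0}$ or misses every $W_n$.
By Lemma~\ref{lem:stable} we eventually find $n\geq n_0$ with $W_{n+1}=W_n$.
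Then $F^{\pm1}(W_n)\subseteq W_{n+1}=W_n$, so $W_n$ contains every $X_a^m$.
\end{proof}

We call $W=W(f)$ the \textbf{escaping region}.
It may be empty, and it depends neither on $N$ nor on the base cones.
Every $h\in\M$ sends small base cones of $F$ to base cones of $hFh^{-1}$, so $h(W(f))=W(hfh^{-1})$.
In particular $W$ is $f$-invariant.

\subsection{The pieces of an element}

Let $C(f)$ be the set of periodic curves of $f$ that cross no periodic curve.
It contains $\partial\Sigma$, and $h(C(f))=C(hfh^{-1})$.
The components of $\Sigma\setminus C(f)$ are the \textbf{pieces} of $f$, and their holes are the holes of $f$.

\begin{theorem}\label{thm:decomposition}
The set $C(f)$ is finite and computable.
One can compute $N$ as in Lemma~\ref{lem:dynamics} such that $F=f^N$ preserves every piece and every hole, and each piece is of exactly one of the following types:
\begin{itemize}
\item \textbf{escaping}: it is a component of $W$;
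\item \textbf{pseudo-Anosov}: it has finite type and $F$ is pseudo-Anosov on it;
\item \textbf{periodic}: $F$ induces the identity map on it.
\end{itemize}
\end{theorem}

\begin{proof}
Periodic curves miss $W$ by Remark~\ref{rmk:disjoint}.
The frontier curves of $W$ are permuted by $f$, and any curve crossing one of them meets $W$.
So they belong to $C(f)$, and the components of $W$ are pieces.

Increase $N$ so that $F$ preserves both sides of each of these curves, and let $R$ be a component of $\Sigma\setminus(\overline W\cup\partial\Sigma)$.
Every end of $R$ lies in a fixed cone, so $F|_R$ is supported in a truncation of $R$.
After increasing $N$ again, it has the normal form of (T2).
This is still a normal form in every larger truncation, so (T2) describes all the periodic curves in $R$.
Cut $R$ along the twisting curves and the frontiers of the pseudo-Anosov subsurfaces.
The curves along which we cut are periodic and cross no periodic curve.
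No curve inside a pseudo-Anosov component is periodic.
On every other component $F$ is the identity, so each curve inside it is crossed by a periodic curve.
Thus we have cut along exactly the curves of $C(f)$ in $R$.
\end{proof}

\section{Pieces and conjugacy classes}

From now on we fix $f,g\in\M$ and an exponent $N$ that satisfies Theorem~\ref{thm:decomposition} for both.
We write $F=f^N$ and $G=g^N$.

\subsection{Contact times}

Let $X_a$ and $X_b$ be base cones of an attracting end $a$ and a repelling end $b$ of $F$.
Their \textbf{contact time} $t(X_a,X_b)\in\Z\cup\{\infty\}$ is the least $t$ such that $F^t(X_b)$ meets $X_a$, or $\infty$ if there is none.
The regions $F^t(X_b)$ increase with $t$ and miss $X_a$ for $t\ll0$.
So the contact time is well defined, and $F^t(X_b)$ meets $X_a$ exactly when $t\geq t(X_a,X_b)$.

\begin{lemma}\label{lem:contact}
Contact times are computable.
\end{lemma}

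\begin{proof}
For $t\geq n_0$, let $H_t$ be the join of $F^t(X_b)$ and of the regions $X_c^{n_0}$, where $c$ ranges over the attracting ends other than $a$.
For $t=n_0,n_0+1,\dots$ we test whether $F^t(X_b)$ meets $X_a$.
If it does, we decrease $t$ until we find the contact time.
If it does not, we test whether $H_{t+1}=H_t$.

If this equality holds, then $F(H_t)\subseteq H_{t+1}=H_t$, so $H_t$ contains every iterate of $X_b$.
Moreover $H_t$ misses $X_a$, because it is a join of regions that do.
Hence the contact time is $\infty$.

It remains to show that the process stops when the contact time is $\infty$.
Subdivide the cones of Lemma~\ref{lem:dynamics} until each of them lies in or misses each $X_c^{n_0}$.
Consider one that is not contained in $H_{n_0}$.
It misses the regions $X_c^{n_0}$ that were used to define $H_t$.
It is fixed, or lies in $X_a^{n_0}$, or lies in $X_{b'}^{n_0}$ for a repelling end $b'\neq b$.
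In all three cases it misses every iterate of $X_b$, and therefore every $H_t$.
So Lemma~\ref{lem:stable} applies.
\end{proof}

\subsection{Conjugators between non-periodic pieces}

\begin{proposition}\label{prop:finite}
Let $Q$ and $Q'$ be pieces of $f$ and $g$, both escaping or both pseudo-Anosov.
The maps $k\colon Q\to Q'$ with $kF=Gk$ form finitely many cosets $k\langle F\rangle$, and representatives can be computed.
\end{proposition}

\begin{proof}
The pseudo-Anosov case is (T3), so suppose that the pieces are escaping.
Let $A$ be the set of attracting and repelling ends of $F$ in $Q$, with base cones $X_a=\Sigma_{p_a}$.
For $n$ as in Lemma~\ref{lem:W}, the piece $Q$ is the join of the $X_a^n$ with $a\in A$, and these regions contain all ends of $Q$.
Connect $a,b\in A$ by an edge when $X_a^n$ meets $X_b^n$.
The resulting graph is connected because $Q$ is.
By Remark~\ref{rmk:disjoint}, each edge joins an attracting end to a repelling one, and their contact time is finite.
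Let $k$ be a map with $kF=Gk$.

\textit{The map near the ends.}
Let $a\in A$ be attracting.
Then $k(a)$ is an attracting end of $G$, say $k(a)=qv^\infty$ with $G(q)=qv$, where $\Sigma_q$ is its computed base cone.
For large $i$, the map $k$ is canonical from $F^i(X_a)$ onto a cone $\Sigma_{qv^jw}$, where $w$ is a proper prefix of $v$.
Put $q_a=qw$.
Then $\Sigma_{q_a}$ is a base cone of $k(a)$ and $G^j(q_a)=qv^jw$.
From $k=G^{-i}kF^i$ we obtain
\begin{equation}\label{eq:germ}
k|_{X_a}=G^{m_a}\,\Phi_{p_a,q_a}\qquad\text{for some }m_a\in\Z.
\end{equation}
The same holds for repelling ends.
The nodes $q_a$ range over a computable finite set, so we may treat each choice of $(q_a)_{a\in A}$ separately.

\textit{The exponents.}
Consider an edge joining an attracting end $a$ to a repelling end $b$.
By \eqref{eq:germ}, the region $F^t(X_b)$ meets $X_a$ if and only if $G^{t+m_b}(\Sigma_{q_b})$ meets $G^{m_a}(\Sigma_{q_a})$.
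Hence the contact time $t(\Sigma_{q_a},\Sigma_{q_b})$ for $G$ is finite, and
\[
m_b-m_a=t(\Sigma_{q_a},\Sigma_{q_b})-t(X_a,X_b).
\]
By Lemma~\ref{lem:contact} we can compute the right-hand side, or discard the choice of $(q_a)$.
Replacing $k$ by $kF=Gk$ adds $1$ to every $m_a$, so we may assume that one of them is $0$.
Since the graph is connected, all the $m_a$ are then known.
By \eqref{eq:germ} and $kF=Gk$, we know the restriction of $k$ to every $X_a^n$.

\textit{The whole map.}
Choose a truncation $Q_0$ of $Q$ such that each removed cone lies in some $X_a^n$, and the known restriction is canonical on it.
Take $Q_0$ so large that its interior contains the frontier curves of the $X_a^n$, and meets each $X_a^n$ in a connected surface other than a pair of pants.
Let $Q_1$ be $Q_0$ together with the adjacent blocks.
The truncation $k(Q_1)$ is known.
Moreover $k$ is determined by its restriction to the interior of $Q_1$: by the gluing principle, the only other freedom is twisting about the boundary sutures of $Q_0$, and these are not peripheral in $Q_1$.

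Choose finitely many curves that fill each $X_a^n\cap\operatorname{int}Q_1$.
Together they fill $Q_1$.
Indeed, a curve inside $Q_1$ that crosses none of them misses every $X_a^n$, and so misses their join $Q$, which is absurd.
The images of these curves under $k$ are known.
So (T1) gives a finite list of candidates for $k$, and we keep those that satisfy $kF=Gk$.
\end{proof}

\subsection{Correcting twists}

\begin{lemma}\label{lem:twists}
Let $\psi$ be an element of $\M$, or a map from a region to itself.
Let $T$ be a multitwist about a $\psi$-invariant multicurve $C$.
If $(T\psi)^j=\psi^j$ for some $j\geq1$, then $T\psi=U\psi U^{-1}$ for a multitwist $U$ about $C$.
\end{lemma}

\begin{proof}
View multitwists as vectors in $\Z^C$.
Conjugation by $\psi$ permutes the coordinates, and the hypothesis reads $T+\psi T+\dots+\psi^{j-1}T=0$.
Summing the coordinates over an orbit of $\psi$ in $C$ shows that the coordinates of $T$ sum to zero on each orbit.
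Hence $T=U-\psi U$ for some $U\in\Z^C$, which is the claim.
\end{proof}

\subsection{A partial algorithm for the conjugacy problem}

A \textbf{matching} $\beta$ is a bijection from the pieces and holes of $f$ to those of $g$ such that $\beta f=g\beta$.
It must preserve the types of the pieces, the incidence between holes and pieces, and oppositeness, and it must fix the holes along $\partial\Sigma$.
There are finitely many matchings, and every element that conjugates $f$ to $g$ induces one.

Let $Q$ be a piece of $f$ whose orbit has size $m$; note that $m$ divides $N$.
A \textbf{$\beta$-conjugator} on $Q$ is a map $k\colon Q\to\beta Q$ that induces $\beta$ on the holes and satisfies $kf^m=g^mk$.

Suppose we have a $\beta$-conjugator $k_Q$ on one piece $Q$ from each orbit.
On the piece $f^jQ$ we take the map $g^jk_Qf^{-j}$.
By the gluing principle, these maps are induced by some $h\in\M$, which we call an \textbf{assembly}.
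The elements $hfh^{-1}$ and $g$ induce the same maps on the pieces of $g$, so
\begin{equation}\label{eq:assembly}
hfh^{-1}=Tg\qquad\text{for a multitwist $T$ about $C(g)$.}
\end{equation}

\begin{algorithm}\label{alg:main}
Compute the pieces of $f$ and $g$, and choose a piece in each $f$-orbit.
Then do the following for every matching $\beta$.
\begin{description}
\item[Step 1:] For each chosen non-periodic piece, list the coset representatives from Proposition~\ref{prop:finite} that are $\beta$-conjugators.
\item[Step 2:] For each chosen periodic piece, decide whether there is a $\beta$-conjugator and, if so, find one.
\item[Step 3:] For each combination of these $\beta$-conjugators, build an assembly $h$ and test whether $hFh^{-1}=G$.
\end{description}
Answer that $f$ and $g$ are conjugate if and only if some assembly passes the test.
\end{algorithm}

\begin{proposition}\label{prop:correct}
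\leavevmode
\begin{enumerate}
\item[(a)] If an assembly $h$ passes the test, then $U^{-1}h$ conjugates $f$ to $g$ for some multitwist $U$ about $C(g)$.
\item[(b)] Suppose that $h_0$ conjugates $f$ to $g$ and induces $\beta$.
Then Step 2 succeeds, and there are choices in Step 1 with the following property.
Whatever $\beta$-conjugators are used on the periodic pieces, the assembly $h$ passes the test and agrees on each non-periodic piece with $h_0F^j$, for some $j$ depending only on the orbit of the piece.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{eq:assembly} and Lemma~\ref{lem:twists}.

For (b), note that $h_0$ restricts to a $\beta$-conjugator on every piece.
On a chosen non-periodic piece, some $h_0F^j$ is one of the coset representatives.
It is again a $\beta$-conjugator, because $F$ fixes the holes and commutes with $f$.
Choose these representatives, let $h$ be an assembly, and put $z=h_0^{-1}h$.
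Then $z$ preserves every piece and every hole of $f$, and it induces a power of $F$ on each non-periodic piece.

Both $z$ and $F$ have representatives that are the identity near $C(f)$.
So they are products of elements $z_Q$ and $F_Q$ supported in the individual pieces $Q$.
Factors with different supports commute, and multitwists about $C(f)$ commute with all the factors.
If $Q$ is periodic, then $F_Q$ is such a multitwist.
Otherwise $z_Q$ is a power of $F_Q$ times such a multitwist.
Hence $z$ commutes with $F$, and $hFh^{-1}=h_0Fh_0^{-1}=G$.
\end{proof}

Only Step 2 remains to be made effective.
This is the purpose of the next section.

\section{Periodic pieces and the loops semigroup}\label{sec:loops}

A periodic piece may have ends, and then a conjugator can be non-rigid on an arbitrarily large truncation.
We handle all truncations at once by means of a commutative semigroup.

\subsection{Periodic maps with marked orbits}

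Let $\varphi$ be a homeomorphism of order $d$ of a closed connected surface.
The \textbf{rotation type} of a point consists of the size $j$ of its orbit and the angle by which $\varphi^j$ rotates about it.
Nielsen's theorem \cite{Nielsen} says that $\varphi$ is determined up to conjugacy by $d$, the genus of the quotient, and the number of non-free orbits of each rotation type.
Since a matching prescribes the image of each individual hole, we need a refinement.

\begin{lemma}\label{lem:Nielsen}
Let $\varphi$ and $\varphi'$ be homeomorphisms of order $d$ of closed connected surfaces, with quotients of the same genus.
Let $Z$ and $Z'$ be finite invariant sets containing all non-free orbits.
Then every equivariant bijection $Z\to Z'$ that preserves rotation types extends to a homeomorphism conjugating $\varphi$ to $\varphi'$.
\end{lemma}

\begin{proof}
Let $S$ be the quotient by $\varphi$ and let $\bar Z$ be the image of $Z$.
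The branched covering is given by a surjection $\rho\colon H_1(S\setminus\bar Z)\to\Z/d$.
A half twist of $S$ that exchanges two points of $\bar Z$ of the same rotation type preserves $\rho$, so it lifts to a homeomorphism commuting with $\varphi$.
Using Nielsen's theorem, isotopies of $S$ and such half twists, we find a conjugating homeomorphism that induces the required bijection on the orbits in $Z$.

It remains to rotate one orbit at a time.
Fix $x\in\bar Z$.
Let $J\leq\Z/d$ consist of those $j$ for which some homeomorphism commuting with $\varphi$ acts as $\varphi^j$ on the orbit over $x$ and fixes the rest of $Z$.
We must show that $J=\Z/d$.
Let $\rho_x$ be the value of $\rho$ on a small loop around $x$.
Then $\rho_x\in J$, since $\varphi^{\rho_x}$ fixes the orbit over $x$ pointwise.

Given a simple loop $c$ in $S\setminus\bar Z$, there is a disjoint simple loop $c'$ such that $c$ and $c'$ bound an annulus containing $x$ and no other point of $\bar Z$.
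We have $\rho(c')=\rho(c)\pm\rho_x$.
Suppose that $j=t\rho(c)=t'\rho(c')$.
Turn the annulus $t$ times along $c$ and $t'$ times along $c'$, using twists supported in collars just outside it.
This lifts to a homeomorphism commuting with $\varphi$ that equals $\varphi^j$ over the annulus and is the identity beyond the collars.
So $J$ contains $\langle\rho(c)\rangle\cap\langle\rho(c')\rangle$.

Let $\ell$ be a prime dividing $d$.
If $\rho_x$ is non-zero modulo $\ell$, then $\langle\rho_x\rangle$ contains the $\ell$-primary part of $\Z/d$.
Otherwise choose $c$ with $\rho(c)$ non-zero modulo $\ell$, which is possible because simple loops generate homology.
Then $\rho(c')$ is non-zero modulo $\ell$ as well.
In both cases $J$ contains the $\ell$-primary part, and so $J=\Z/d$.
\end{proof}

\subsection{Good truncations}

Let $P$ be a periodic piece of $f$, let $\varphi$ be the first return map of $f$ to $P$, and let $d$ be the order of $\varphi$.
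Cover the ends of $P$ by finitely many cones inside $P$ on which all powers of $\varphi$ are rigid.
Add their images under these powers, keep the maximal cones, and replace each of them by its children.
Removing the resulting cones leaves a $\varphi$-invariant truncation of $P$.
This truncation and all larger $\varphi$-invariant ones are called \textbf{good}.
The larger ones are obtained from it by \textbf{expansions}, each of which adds the blocks adjacent to one orbit of boundary sutures.
If $P$ has no ends, its only good truncation is $P$.

Let $P_0$ be a good truncation.
On its interior $\varphi$ still has order $d$, because non-trivial multitwists have infinite order.
By (T4) we can realize $\varphi$ there by an isometry.
If $\varphi^j$ preserves a boundary suture of $P_0$, then it is isotopic to the identity on the adjacent block of $P_0$.
The isometry $\varphi^j$ is then the identity on that block, and hence everywhere.
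So \textit{the boundary sutures are permuted freely}.

Fill in the holes, punctures and boundary sutures of $P_0$ with points.
We get a closed surface $\bar P_0$ with a homeomorphism $\varphi$ of order $d$.
The \textbf{local data} of $P$ consist of:
\begin{itemize}
\item the order $d$ and the rotation type of each hole;
\item the number of non-free orbits of punctures of each rotation type;
\item the number of the remaining non-free orbits of each rotation type.
\end{itemize}
An expansion adds freely permuted blocks, so by (T4) the local data do not depend on $P_0$.
They can be computed by searching for a simplicial realization of $\varphi$.

\subsection{The loops semigroup}

Suppose that the block $B_v$ has genus $\gamma_v$ and has $\nu_v$ punctures.
The \textbf{loops semigroup} $\Loops$ is the commutative semigroup with zero generated by symbols $\mathsf g$, $\mathsf p$ and $L(v)$, one for each vertex $v$ of $\Gamma$, subject to the relations
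\begin{equation}\label{eq:relations}
L(v)=\gamma_v\,\mathsf g+\nu_v\,\mathsf p+\sum_{\init(e)=v}L(\term(e)).
\end{equation}
Without $\mathsf g$ and $\mathsf p$, these are the relations of \cite{Tar25} for a single winding number.

To a good truncation $P_0$ we attach the formal sum
\[
\lambda(P_0)=\gamma\,\mathsf g+\nu\,\mathsf p+L(v_1)+\dots+L(v_j).
\]
Here $\gamma$ is the genus of $\bar P_0/\langle\varphi\rangle$, the number of free orbits of punctures is $\nu$, and $v_1,\dots,v_j$ are the colors of the orbits of boundary sutures.
An expansion replaces one summand $L(v)$ by the right-hand side of \eqref{eq:relations}, and every such replacement comes from an expansion.
So we obtain a well-defined element $\lambda(P)\in\Loops$.

\begin{proposition}\label{prop:periodic}
There is a $\beta$-conjugator on $P$ if and only if $P$ and $P'=\beta P$ have the same local data, with holes compared through $\beta$, and $\lambda(P)=\lambda(P')$ in $\Loops$.
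\end{proposition}

\begin{proof}
Let $\varphi'$ be the first return map of $g$ to $P'$.
A $\beta$-conjugator is rigid outside a sufficiently large good truncation of $P$, and it sends this truncation to a good truncation of $P'$.
By (T4) the realizations of $\varphi$ and $\varphi'$ on them are conjugate.
So the conditions are necessary.

Conversely, assume that they hold.
Two different replacements in a formal sum involve different summands, so each can be performed after the other with the same result.
The rewriting system is therefore confluent (compare \cite{AMP}): formal sums that are equal in $\Loops$ can be rewritten, from left to right in \eqref{eq:relations}, to the same formal sum.
Thus there are good truncations with $\lambda(P_0)=\lambda(P_0')$ as formal sums.

The two quotients then have the same genus.
Moreover, $\beta$ extends to an equivariant bijection on holes, punctures, boundary sutures and the remaining non-free orbits, which preserves these four kinds of points, the colors and the rotation types.
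Lemma~\ref{lem:Nielsen} extends it to an equivariant homeomorphism $\bar P_0\to\bar P_0'$.
Gluing this with canonical homeomorphisms of the removed cones gives a map $k\colon P\to P'$.
It satisfies $k\varphi k^{-1}=T\varphi'$ for a multitwist $T$ about the boundary sutures of $P_0'$.
Both $T\varphi'$ and $\varphi'$ have order $d$, so Lemma~\ref{lem:twists} corrects $k$ to a $\beta$-conjugator.
\end{proof}

The word problem for finitely presented commutative semigroups is uniformly solvable \cite{MayrMeyer}.
So the conditions of Proposition~\ref{prop:periodic} are decidable, and when they hold we find a $\beta$-conjugator by search.
This completes Algorithm~\ref{alg:main} and proves Theorem~\ref{thm:main}(i).

\section{The braided groups}

The groups in parts (ii) and (iii) of Theorem~\ref{thm:main} are subgroups of groups $\M$.
We adapt Algorithm~\ref{alg:main} so that it only accepts conjugators in the subgroup.

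\subsection{The groups $bV_{n,r}$}

Let $\Gamma$ have one vertex and $n\geq2$ loops.
Let the block be a disc minus $n$ discs and the core a disc minus $r$ discs, absorbing one block if $r=1$.
Then $\M$ is the oriented ribbon Higman--Thompson group, and $bV_{n,r}$ is its subgroup of elements whose ribbons are untwisted \cite{SWribbon,SWbraided}.

To make this explicit, view $\Sigma$ as a round disc $D\subset\mathbb C$ minus a Cantor set in $\mathbb R$, with canonical homeomorphisms of the form $z\mapsto\alpha z+\mu$ with $\alpha>0$.
Represent $h\in\M$ by an asymptotically rigid diffeomorphism of $D$ that is the identity near $\partial D$.
The argument of $dh(\partial_x)$ lifts to a continuous real function on $D$ that vanishes on $\partial D$.
Its value at an end $\xi$ is $2\pi\tau_h(\xi)$, where the integer $\tau_h(\xi)$ counts the full twists of the ribbon containing $\xi$.
The function $\tau_h$ is locally constant and computable, and
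\[
\tau_{hk}=\tau_h\circ k+\tau_k,\qquad bV_{n,r}=\{h\in\M\mid\tau_h=0\}.
\]
For a Dehn twist of the appropriate sign, $\tau$ is $1$ on the ends enclosed by the curve and $0$ on the others.
If $z$ induces the identity map on a connected region $Q$, then $z$ has a representative that is the identity on a connected subsurface carrying the ends of $Q$.
So $\tau_z$ is constant on these ends.
It follows that \textit{if $h$ and $h'$ agree on $Q$, then $\tau_h-\tau_{h'}$ is constant on the ends of $Q$}.

\begin{proposition}\label{prop:bV}
Two elements $f,g\in bV_{n,r}$ are conjugate in $bV_{n,r}$ if and only if some assembly $h$ passes the test of Algorithm~\ref{alg:main} and has $\tau_h$ constant on the ends of each escaping piece.
In that case there is a conjugator in $bV_{n,r}$ that acts on the ends as $h$ does.
\end{proposition}

\begin{proof}
If $h_0\in bV_{n,r}$ conjugates $f$ to $g$, then the assembly of Proposition~\ref{prop:correct}(b) agrees on each escaping piece with an element $h_0F^j$ of $bV_{n,r}$.
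So the condition is necessary.

Conversely, correct $h$ by Proposition~\ref{prop:correct}(a), so that $hf=gh$.
The function $\tau_h$ is still constant on the ends of each escaping piece, and the cocycle identity gives $\tau_h\circ f=\tau_h$.
Enlarge $C(f)$ to an $f$-invariant multicurve $C$ by adding the boundary sutures of large good truncations of the periodic pieces.
We can arrange that $\tau_h$ takes a single value $t(R)$ on the ends of each component $R$ of $\Sigma\setminus C$.
Put $t(R)=0$ if $R$ has no ends, and $t=0$ outside $D$.

Let $U$ be the multitwist whose exponent at $c\in C$ is the value of $t$ just outside $c$ minus its value just inside $c$.
The exponents are $f$-invariant, so $U$ commutes with $f$.
By telescoping, $\tau_U=-\tau_h$.
So $hU$ lies in $bV_{n,r}$ and conjugates $f$ to $g$.
Finally, multitwists act trivially on the ends.
\end{proof}

\subsection{The groups $bF_{n,r}$ and $bT_{n,r}$}

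Let $K$ be one of the Higman--Thompson groups $F_{n,r}$ and $T_{n,r}$, which preserve the linear and the cyclic order of the ends, respectively.
The group $bK$ consists of the elements of $bV_{n,r}$ that act on the ends as an element of $K$.
Let $f,g\in bK$.
The \textbf{intervals} of $f$ are the maximal intervals of ends that belong to a single piece, taken cyclically if $K=T_{n,r}$.
There are finitely many of them, and we enlarge $N$ so that $F$ preserves each one.

After the choices of Step 1, we also ask for an element $u\in K$ such that:
\begin{itemize}
\item $uf=gu$ on the ends;
\item $u$ agrees with the chosen conjugators on the escaping pieces;
\item $u$ sends the ends of each periodic piece $P$ to those of $\beta P$.
\end{itemize}
If $h_0\in bK$ conjugates $f$ to $g$, then such a $u$ exists for the choices of Proposition~\ref{prop:correct}(b).
It acts as $h_0F^j$ on the ends of each escaping piece and as $h_0$ on the other ends, and it lies in $K$ because $F$ preserves the intervals.

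Given $u$, if Step 2 succeeds on $P$ then there is a $\beta$-conjugator on $P$ that acts on the ends as $u$.
Indeed, $P$ is planar and has no punctures, so in the proof of Proposition~\ref{prop:periodic} we may use two large good truncations that correspond under $u$, and the bijection of boundary sutures given by $u$.
We use these conjugators in Step 3.
By Propositions~\ref{prop:correct}(b) and~\ref{prop:bV}, the elements $f$ and $g$ are conjugate in $bK$ if and only if one of the resulting assemblies satisfies the conditions of Proposition~\ref{prop:bV}.

It remains to decide whether $u$ exists.
An interval made of $x$ cones can be sent onto one made of $y$ cones by an increasing piecewise-canonical map if and only if $x\equiv y\pmod{n-1}$.
There are finitely many equivariant ways of pairing the intervals of $f$ with those of $g$ that respect the order and $\beta$, and we try each of them.
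On the intervals of escaping pieces $u$ is prescribed, and we check that it respects the order and the pairing.
On an interval of a periodic piece the first return map is increasing and has finite order, so it is trivial.
Thus $u$ can be chosen freely on one such interval from each orbit, subject only to the congruence.

The one exception occurs when $K=T_{n,r}$ and all ends belong to a single periodic piece.
Then $f$ and $g$ act on the ends as rotations of finite order.
In this case $u$ exists if and only if their rotation numbers agree and their fundamental intervals satisfy the congruence.
This proves Theorem~\ref{thm:main}(ii).

\subsection{The planar groups}\label{sub:planar}

For $n,r\geq1$, let $A_{n,r}$ be the planar tree with one vertex of valence $r$ and all other vertices of valence $n+1$.
Thicken it to a planar surface $S$, made of one once-punctured polygon for each vertex.
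The group $\mathfrak{mod}(A_{n,r})$ of \cite{GLU} consists of the isotopy classes of homeomorphisms of $S$ that send all but finitely many polygons to polygons.
For $n\geq2$ this is $\mathrm{br}T_{n,r}$, with $T^\sharp=\mathrm{br}T_{2,3}$ and $T^*\cong\mathrm{br}T_{2,4}$.
The braided Houghton group $\mathrm{br}H_r$ is the subgroup of $\mathfrak{mod}(A_{1,r})$ that fixes every end.

Let $\Sigma$ be the double of $S$ along the lines of $\partial S$, which we call the \textbf{mirror}.
It is a surface modelled on an edge shift, whose core and blocks are the doubles of the polygons.
Choose the metric so that the reflection in the mirror is an isometry.
Doubling embeds $\mathfrak{mod}(A_{n,r})$ in $\M$, and it is likewise injective on maps between halves of symmetric regions.

Let $f,g\in\mathfrak{mod}(A_{n,r})$.
The reflection commutes with the double of $f$, so it preserves $C(f)$.
Hence each curve of $C(f)$ either misses the mirror or is the double of an arc.
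So $C(f)$ cuts $S$ into pieces, with \textit{round holes} and \textit{arc holes}.
Each of them is a piece of $\Sigma$ or half of one, and it inherits a type.

We run Algorithm~\ref{alg:main} on $S$, with matchings that respect the two kinds of holes.
The gluing principle and Lemma~\ref{lem:twists} hold on $S$ with multitwists about the closed curves, since gluing along an arc leaves no freedom.
This gives Proposition~\ref{prop:correct}(a), and the proof of part (b) applies to the doubles.
For pieces that miss the mirror, Steps 1 and 2 are unchanged.

\textbf{Step 1 along the mirror:}
We apply Proposition~\ref{prop:finite} to the doubled pieces and keep the representatives that are doubles.
As $F$ is a double, this is a property of the whole coset.
It is decidable: a map is a double exactly when, up to isotopy, it preserves the mirror and its two sides.
This is automatic where the map is canonical, and in a truncation it is a condition on finitely many arcs.

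\textbf{Step 2 along the mirror:}
Let $P$ be a periodic piece of $S$ that meets the mirror.
A good truncation $P_0$ is a disc with punctures and round holes.
Along its outer boundary, segments of the mirror alternate with \textit{sides}, which are arc holes or halves of sutures.
Apply (T4) to the group generated by the reflection and the double of $\varphi$.
This realizes $\varphi$ on $P_0$ by a map of finite order, which is a rotation of the disc once the punctures and round holes are filled in.
We claim that there is a $\beta$-conjugator if and only if the following hold.
\begin{enumerate}
\item The rotation angles for $P$ and $P'=\beta P$ agree. If they are non-zero, the two centers are both punctures, both holes, or both ordinary points.
\item Some good truncations of $P$ and $P'$ have the same number of punctures and admit a bijection of their sides that preserves the cyclic order and extends $\beta$ on the arc holes.
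\end{enumerate}
Necessity follows as in Proposition~\ref{prop:periodic}.
For sufficiency, note that the bijection of sides is equivariant because the angles agree.
Cap off the outer boundaries with discs.
Lemma~\ref{lem:Nielsen} gives an equivariant homeomorphism that respects the caps and the punctures and induces $\beta$ on the round holes.
An equivariant isotopy near the outer boundary makes it induce the bijection of sides.
Its canonical extension is a $\beta$-conjugator, since there are no twists about arcs.

To decide condition 2, we first check that $\beta$ preserves the cyclic order of the arc holes.
In the quotient $P_0/\langle\varphi\rangle$ the sutures form runs between consecutive arc holes, or a single run if there are no arc holes.
The matching pairs these runs with those of $P_0'$.
Let $y_i$ and $y_i'$ be the lengths of paired runs, and let $\nu$ and $\nu'$ be the numbers of free orbits of punctures.
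An expansion adds $n-1$ sutures to a non-empty run and adds one free orbit of punctures.
So condition 2 asks for integers $x_i,x_i'\geq0$, vanishing on the empty runs, with
\[
y_i+(n-1)x_i=y_i'+(n-1)x_i'\ \text{ for all $i$},\qquad \nu+\sum_i x_i=\nu'+\sum_i x_i'.
\]
This is a decidable problem, so conjugacy in $\mathfrak{mod}(A_{n,r})$ is solved.

For $\mathrm{br}H_r$ we also require the conjugators in Steps 1 and 2 to fix every end.
In Step 1 this is again a property of the whole coset.
In Step 2 the boundary sutures correspond to the ends, because $n=1$.
So the bijection of sides is prescribed, and we only check that it preserves the cyclic order and that the equation for the punctures is solvable.
This proves Theorem~\ref{thm:main}(iii).

\end{document}
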